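\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{paragr}{}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Av}{\mathbb{A}}

\begin{document}

\title{Mixing on Rank One Transformations\\ Beyond Restricted Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a rank one transformation is mixing exactly when its return times obey the mean ergodic theorem in each single window that is short compared with the column height. No growth hypothesis is needed and, in contrast with slice-ergodicity, nothing is summed over windows. This yields the optimal replacement for restricted growth in the theorem of Creutz and Silva. Uniform ergodicity of the spacer sequence is equivalent to mixing under a counting condition that we call coherence, and every construction that is not coherent has a small perturbation for which the equivalence fails. In terms of growth alone, the bound $o(h_n)$ can be relaxed to $O(h_n)$ and no further. As an application we obtain new explicit mixing transformations, including staircases with prime spacers.
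\end{abstract}

\section{Introduction}

\begin{paragr}\textbf{Background.}
A rank one transformation is built by repeatedly cutting a column of height $h_n$ into $r_n$ pieces, adding spacers and restacking. The mixing ones are mixing of all orders and have minimal self-joinings \cite{Ka84}, \cite{Ki88}, \cite{Ry93}. It is therefore of interest to recognize mixing from the spacers.
\end{paragr}

\begin{paragr}\textbf{History.}
The first mixing examples were the random ones of Ornstein \cite{Or72}. Adams \cite{Ad98} proved mixing for staircases with $r_n\to\infty$ and $r_n^2/h_n\to0$. Creutz and Silva \cite{CS04} placed both results in one theorem. Suppose the centered partial sums of the spacers are $o(h_n)$, which they call restricted growth. Then mixing is equivalent to uniform ergodicity of the spacer sequence.

They later removed the growth hypothesis by passing to the stronger condition of slice-ergodicity \cite{CS10}; see also \cite[Section 3]{Cr21}. There the partial sums are divided into slices, in general unboundedly many, and the total contribution of all the slices must tend to zero. That criterion gives mixing for all staircases on a probability space, a result also proved by Ryzhikov \cite{Ry11a}. It also applies to polynomial staircases \cite{CS10} and to almost all stochastic staircases \cite{Cr21}. To our knowledge, it has not been determined when uniform ergodicity itself suffices.
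\end{paragr}

\begin{paragr}\textbf{Result.}
Theorem~\ref{T:main} says that one slice is enough: an arbitrary rank one transformation is mixing if and only if, in each window of length $o(h_n)$, the ergodic sum over the return times is $o(r_n)$. Thus the sum over slices is replaced by a maximum. In particular, a window containing $o(r_n)$ return times need not be examined at all.

It follows (Theorem~\ref{T:coherent}) that uniform ergodicity is equivalent to mixing for every \emph{coherent} transformation. Coherence is a counting condition on the spacers. It holds when the centered partial sums are $O(h_n)$, and it holds for every staircase. It depends only on the shape of the construction, that is, on the positions of the subcolumns up to scaling and errors $o(h_n)$. Among hypotheses on the shape it is optimal: every incoherent shape is realized by a transformation that has a uniformly ergodic spacer sequence and is not mixing (Theorem~\ref{T:optimal}). So the hypothesis of \cite{CS04} cannot simply be deleted, and $O(h_n)$ is the best possible growth bound (Corollary~\ref{C:growth}).

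The main step is Proposition~\ref{P:energy}. An average of shifted columns is a combination of similar averages from the preceding stage, and convexity compares their energies. We show that copies of a column which overlap in a staggered position cause a definite loss of energy. Hence the largest limiting energy is zero. The use of a copy that straddles two neighboring copies is familiar from King's weak closure theorem \cite{Ki86}.
\end{paragr}

\begin{paragr}\textbf{Applications.}
We treat increasing spacers that have no polynomial or random structure, assuming only finite measure and $r_n\to\infty$ (Corollary~\ref{C:examples}). \emph{Every} totally ergodic rank one transformation with strictly increasing spacers of positive density is mixing. For independent, identically distributed increments an almost sure statement is in \cite{Cr21}. The spacers $\lfloor i^\alpha\rfloor$, with $\alpha>1$ not an integer, always give mixing. The successive primes give mixing exactly when $T^2$ is ergodic.
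\end{paragr}

\section{Preliminaries}

\begin{paragr}\textbf{Dynamical Systems.}
A transformation $T$ is an invertible measure-preserving map of a standard probability space $(X,\mu)$. We write $Uf=f\circ T$, and $L^2_0$ for the functions of mean zero. When a real $f\in L^2_0$ has been fixed, we put
\[
c(z)=\langle U^zf,f\rangle=c(-z).
\]
Recall that $T$ is mixing if and only if $c(z)\to0$ as $z\to\infty$ for a dense set of real $f\in L^2_0$. It is weak mixing if and only if $T\times T$ is ergodic, or equivalently $U$ has no eigenfunction in $L_0^2$.
\end{paragr}

\begin{paragr}\textbf{Notation.}
We write $e(x)=e^{2\pi ix}$. The variables $\theta$ and $\xi$ range over $\mathbb{R}/\Z$. The symbol $o(1)$ refers to $n\to\infty$ with all other parameters fixed. When one stage $n$ is under discussion, we often omit that subscript.
\end{paragr}

\section{Dynamical Ces\`aro Averaging}

\begin{paragr}\textbf{Ergodic Sequences of Weights.}
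A \textbf{weight} is a finitely supported function $a:\Z\to[0,\infty)$. Its mass is $|a|=\sum_za(z)$, and $a(U)=\sum_za(z)U^z$. The unit mass at $z$ is $\delta_z$.

\begin{definition}
A sequence of weights $\{a_n\}$ of bounded mass is \textbf{ergodic} with respect to $T$ when $\|a_n(U)f\|\to0$ for every $f\in L^2_0$.
\end{definition}

The ergodic dynamical sequences of \cite{CS04} correspond to weights of mass one. Any sequence with $|a_n|\to0$ is ergodic.
\end{paragr}

\begin{paragr}\textbf{Weak Mixing and Domination.}
The following argument is a known one; Ryzhikov uses it in \cite{Ry11a} and \cite{Ry11b}.

\begin{lemma}\label{L:dom}
Let $T$ be weak mixing and let $\{a_n\}$ be ergodic. Then for every real $f\in L^2_0$,
\[
\sup_{t\in\Z}\sum_za_n(z)|c(z-t)|\to0 .
\]
Moreover, every sequence of weights $b_n\le a_n$ is ergodic.
\end{lemma}

\begin{proof}
By separating the signs of $c$, it suffices for the first claim to show $\langle U^{-t_n}b_n(U)f,f\rangle\to0$ for all integers $t_n$ and all weights $b_n\le a_n$. Let $Q$ be a weak limit point of $U^{-t_n}b_n(U)$ and let $C=\sup|a_n|$. For $g\ge0$ we have $a_n(U)g-|a_n|\int g\,d\mu\to0$ in norm, so $0\le Qg\le C\int g\,d\mu$. Thus $Q$ is an integral operator with bounded kernel. Since $Q$ commutes with $U$, the kernel is $T\times T$-invariant, hence constant. So $Qf=0$.

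The second claim follows from $\|b_n(U)f\|^2\le\sum_{z,t}a_n(z)a_n(t)|c(z-t)|$.
\end{proof}
\end{paragr}

\section{Rank One Transformations}

\begin{paragr}\textbf{Construction.}
The column $C_0$ has one level. To obtain $C_{n+1}$, cut $C_n$ into $r_n\ge2$ subcolumns of equal width, put $s_{n,i}\ge0$ spacer levels on subcolumn $i$ for $0\le i<r_n$, and stack from left to right. The map $T$ sends each level to the next. Write
\[
s_{n,i}^{(k)}=s_{n,i}+\dots+s_{n,i+k-1},\qquad
p_{n,i}=ih_n+s_{n,0}^{(i)},\qquad
h_{n+1}=r_nh_n+s_{n,0}^{(r_n)} .
\]
Here $h_n$ is the height of $C_n$, and subcolumn $i$ begins at level $p_{n,i}$ of $C_{n+1}$.

As in \cite{CS04}, we assume throughout that $r_n\to\infty$, which is necessary for mixing, and that $\prod_nh_{n+1}/(r_nh_n)<\infty$, so that $\mu$ can be normalized to be a probability. Then $T$ is ergodic, $\mu(C_n)\to1$ and $h_{n+1}\sim r_nh_n$. By Markov's inequality, for fixed $k$ and $\delta>0$,
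\begin{equation}\label{E:small}
\#\{i:s_{n,i}^{(k)}>\delta h_n\}=o(r_n).
\end{equation}

A \textbf{return} at stage $n$ is a pair $(i,j)$ with $0\le i<j<r_n$. Its \textbf{lag} is $k=j-i$ and its \textbf{time} is $p_{n,j}-p_{n,i}=kh_n+s_{n,i}^{(k)}$. Among the returns whose times lie in an interval of length less than $h_n$, either entry determines the other.
\end{paragr}

\begin{paragr}\textbf{Uniform and Local Ergodicity.}
Returns can be sorted by lag or by time. For $1\le k<r_n$ and an interval $W$, put
\[
\nu_{n,k}=\frac1{r_n}\sum_{i<r_n-k}\delta_{s_{n,i}^{(k)}},\qquad
\tau_{n,W}=\frac1{r_n}\sum_{\substack{i<j\\ p_{n,j}-p_{n,i}\in W}}\delta_{p_{n,j}-p_{n,i}} .
\]

\begin{definition}
The spacer sequence is \textbf{ergodic} when $\{\nu_{n,1}\}$ is ergodic. It is \textbf{uniformly ergodic} when $\max_k\|\nu_{n,k}(U)f\|\to0$ for all $f\in L^2_0$. It is \textbf{locally ergodic} when $\{\tau_{n,W_n}\}$ is ergodic for every sequence of intervals $W_n$ of length $o(h_n)$.
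\end{definition}

The first two notions are those of \cite{CS04}. There one divides by $r_n-k$ and keeps $k/r_n$ bounded away from one. This is equivalent, since $|\nu_{n,k}|=1-k/r_n$.

Local ergodicity implies that $\{\nu_{n,k}\}$ is ergodic for each fixed $k$. Indeed, take $W_n=[kh_n,(k+\epsilon_n)h_n]$ with $\epsilon_n\to0$ slowly. By \eqref{E:small}, $\tau_{n,W_n}$ differs from a translate of $\nu_{n,k}$ by mass $o(1)$.

\begin{lemma}\label{L:eig}
If $\lambda$ is an eigenvalue of $T$, then
\[
\frac1{r_n}\sum_{i<r_n-1}|\lambda^{h_n+s_{n,i}}-1|^2\to0 .
\]
Hence $T$ is weak mixing if its spacer sequence is ergodic.
\end{lemma}

\begin{proof}
Let $Ug=\lambda g$ with $|g|=1$, and take $g_n\to g$ constant on the levels of $C_n$. The map $T^{h_n+s_{n,i}}$ carries subcolumn $i$ onto subcolumn $i+1$ and preserves levels. So the average is at most $4\|g-g_n\|^2/\mu(C_n)$. It follows that $\|\nu_{n,1}(U)g\|\to1$, which gives the last claim.
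\end{proof}
\end{paragr}

\begin{paragr}\textbf{Coherent Rank One Transformations.}
The next condition says that returns with nearly equal times use essentially a bounded number of lags.

\begin{definition}
$T$ is \textbf{coherent} when for every $\eta>0$ there are $\epsilon>0$ and $L$ with the following property. For all large $n$ and every interval $W$ of length at most $\epsilon h_n$, some set of at most $L$ lags accounts for all but at most $\eta r_n$ of the returns with time in $W$.
\end{definition}

Let $\bar s_n=\lfloor s_{n,0}^{(r_n)}/r_n\rfloor$ and $\widehat s_{n,i}^{(k)}=s_{n,i}^{(k)}-k\bar s_n$. We say that $T$ has \textbf{bounded growth} when, for each $\eta>0$,
\[
\max\{|\widehat s_{n,i}^{(k)}|:k\le(1-\eta)r_n,\ i+k<r_n\}=O(h_n).
\]
\textbf{Restricted growth} is the same condition with $o(h_n)$.

\begin{proposition}\label{P:bounded}
Bounded growth implies coherence.
\end{proposition}

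\begin{proof}
Let $W$ have length at most $h_n/2$. At most $\eta r_n$ returns with time in $W$ have lag greater than $(1-\eta)r_n$. For any other lag $k$, the time is within $Ch_n$ of $k(h_n+\bar s_n)$, where $C$ depends only on $\eta$. This leaves at most $2C+2$ values of $k$.
\end{proof}
\end{paragr}

\begin{paragr}\textbf{Column Correlations.}
A \textbf{test function} is a real $f\in L^2_0$ with $|f|\le1$ that is constant on the levels of some $C_N$ and vanishes off $C_N$. The multiples of test functions are dense among the real functions in $L^2_0$.

Given such an $f$ and $n\ge N$, let $F_n(y)$ be its value on level $y$ of $C_n$, with $F_n=0$ outside $[0,h_n)$. Define the \textbf{column correlation} and the \textbf{energy} of a weight $a$ by
\begin{gather*}
R_n(z)=\frac1{h_n}\sum_yF_n(y)F_n(y+z),\\
E_n(a)=\sum_{z,z'}a(z)a(z')R_n(z-z')=\frac1{h_n}\|a*F_n\|_{\ell^2}^2 .
\end{gather*}

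\begin{lemma}\label{L:corr}
For all integers $z,t$ and all weights $a$:
\begin{enumerate}
\item[(a)] $|R_n(z)|\le(1-|z|/h_n)_+$ and $|c(z)-R_n(z)|\le|z|/h_n+1-\mu(C_n)$.
\item[(b)] $R_{n+1}(t)=\frac{h_n}{h_{n+1}}\sum_{i,j}R_n(t+p_{n,i}-p_{n,j})$. For each $i$ at most two $j$ satisfy $|t+p_{n,i}-p_{n,j}|<h_n$, and vice versa.
\item[(c)] $|\sum_za(z)R_n(z+t)|\le E_n(a)^{1/2}$.
\item[(d)] If $a$ is supported on $h_n$ consecutive integers, then $\|a(U)f\|^2\le2E_n(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first bound in (a) counts terms. For $0\le z\le h_n$, the difference $c(z)-\mu(C_n)R_n(z)$ is the integral of $f\cdot U^zf$ over the top $z$ levels. This gives the second bound, which is trivial for larger $z$. Part (b) follows from $F_{n+1}=\sum_iF_n(\cdot-p_{n,i})$ and $p_{n,i+1}-p_{n,i}\ge h_n$. Part (c) is the Cauchy--Schwarz inequality.

For (d), let $I$ be the bottom level and $G(y)=\sum_za(z)F_n(y+z)$. Then $a(U)f=\sum_yG(y)1_{T^yI}$ and $\sum_yG(y)^2=h_nE_n(a)$. The support of $G$ is covered by two intervals of $h_n$ integers, on each of which the sets $T^yI$ are disjoint. Finally $\mu(I)\le1/h_n$.
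\end{proof}
\end{paragr}

\section{Mixing on Rank One Transformations}

\begin{paragr}\textbf{Aligned Overlaps.}
Until the end of the proof of Proposition~\ref{P:energy}, the spacer sequence is locally ergodic and $f$ is a fixed test function. By Lemma~\ref{L:eig}, $T$ is weak mixing. At stage $n$, let $\phi_\epsilon(z)=|c(z)|$ for $|z|\le\epsilon h_n$ and $\phi_\epsilon(z)=0$ otherwise. Put
\[
\omega_n(\epsilon)=\max_{t\in\Z}\frac1{r_n}\sum_{i\ne j}\phi_\epsilon(t+p_{n,i}-p_{n,j}),\qquad
\omega(\epsilon)=\limsup_n\omega_n(\epsilon).
\]

\begin{lemma}\label{L:aligned}
If $\epsilon_n\to0$ then $\omega_n(\epsilon_n)\to0$. Hence $\omega(\epsilon)\to0$ as $\epsilon\to0$. Also, for each fixed $k\geq1$,
\begin{equation}\label{E:flat}
\frac1{r_n^2}\sum_{i,i'<r_n-k}\big|c\big(s_{n,i}^{(k)}-s_{n,i'}^{(k)}\big)\big|\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $t_n$ attain the maximum. The terms with $i<j$ contribute $\sum_z\tau_{n,W_n}(z)|c(z-t_n)|$, where $W_n=[t_n-\epsilon_nh_n,t_n+\epsilon_nh_n]$. The terms with $i>j$ give the same expression with $-t_n$ in place of $t_n$. Both tend to zero by Lemma~\ref{L:dom}. The claim about $\omega$ follows by a diagonal argument, and \eqref{E:flat} is Lemma~\ref{L:dom} applied to $\{\nu_{n,k}\}$.
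\end{proof}
\end{paragr}

\begin{paragr}\textbf{Staggered Overlaps.}
The loss of energy comes from the following lemma. The bound on $A$ in its proof is a crude form of an inequality of Boas and Kac \cite{BK45}.

\begin{lemma}\label{L:stag}
Let $\Gamma$ be a positive definite function on $\Z$ with $\Gamma(m)=0$ for $|m|\ge h$. For $q\in\Z$ put
\[
S_q(\xi)=\sum_{m\in\Z}\Gamma(q+mh)e(-m\xi).
\]
Then $|S_q|\le\Gamma(0)$. If $1/\epsilon\ge2$ is an integer and $\operatorname{dist}(q,h\Z)\ge\epsilon h$, then the set where $|S_q(\xi)|>(1-\epsilon^6/2)\Gamma(0)$ has measure at most $\epsilon$.
\end{lemma}

\begin{proof}
We may assume $\Gamma(0)=1$. Since $S_0=1$ and $|S_q|$ has period $h$ in $q$, we may assume $0<q<h$. Then $|S_q(\xi)|=|A+Be(\xi-\xi_0)|$ for some $\xi_0$, where $A=|\Gamma(q)|$ and $B=|\Gamma(h-q)|$. Choose unit vectors $u_m$ in a Hilbert space with $\langle u_m,u_{m'}\rangle=\Gamma(m-m')$.

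In the list $u_0,u_q,u_h,u_{h+q},u_{2h},\dots$ any two vectors that are not neighbors are orthogonal. Multiply them by unimodular scalars so that neighbors have inner products $-A,-B,-A,\dots$. The sum of the first $2L+1$ vectors has squared norm $2L+1-2L(A+B)$. Letting $L\to\infty$ gives $A+B\le1$, the first claim.

Now let $\epsilon h\le q\le(1-\epsilon)h$ and $N=1/\epsilon$. Multiply $u_0,u_q,\dots,u_{Nq}$ by unimodular scalars so that neighbors are at distance $\sqrt{2-2A}$. The two end vectors are orthogonal, so $\sqrt2\le N\sqrt{2-2A}$. Thus $A\le1-\epsilon^2$, and likewise $B\le1-\epsilon^2$.

Suppose $|S_q(\xi)|>1-\epsilon^6/2$. Then $A+B>1-\epsilon^2/2$, so $A,B>\epsilon^2/2$. Hence
\[
1-\epsilon^6<(A+B)^2-4AB\sin^2\pi(\xi-\xi_0)\le1-\epsilon^4\sin^2\pi(\xi-\xi_0).
\]
So $|\sin\pi(\xi-\xi_0)|<\epsilon$, and $\xi$ is within $\epsilon/2$ of $\xi_0$.
\end{proof}
\end{paragr}

\begin{paragr}\textbf{Decay of Energy.}
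We measure the short range correlation of a weight by
\[
\beta_n(a)=\sum_{|z-z'|\le h_{n-1}}a(z)a(z')|c(z-z')| .
\]

\begin{proposition}\label{P:energy}
Let the spacer sequence be locally ergodic. If $\{a_n\}$ has bounded mass and $\beta_n(a_n)\to0$, then $E_n(a_n)\to0$.
\end{proposition}

\begin{proof}
With the convention $\sup\emptyset=0$, put
\[
\rho=\lim_{\gamma\downarrow0}\ \limsup_{n\to\infty}\ \sup\{E_n(a):|a|=1,\ \beta_n(a)\le\gamma\}.
\]
Since $E_n(a)\le|a|^2$, and $E_n$ and $\beta_n$ are homogeneous, it suffices to prove $\rho=0$. For each $\zeta>0$ there is $\gamma>0$ such that, for all large $n$,
\begin{equation}\label{E:rho}
E_n(V)\le\rho+\zeta+\beta_n(V)/\gamma\qquad\text{whenever }|V|=1 .
\end{equation}
Suppose $\rho>0$. Along an infinite set of $n$ there are weights $a$ of mass one, depending on $n$, with $\beta_{n+1}(a)\to0$ and $E_{n+1}(a)\to\rho$. We work along this set.

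Fix integers $1/\epsilon\ge2$, $K\ge3$ and $M\ge8/\epsilon$. Put $\kappa=\epsilon^6/2$ and $H=\lceil h/M\rceil$, so that $2H\le\epsilon h/2$ for large $n$. All constants in $O(\cdot)$ below are absolute.

\medskip\noindent\emph{Step 1: passing to stage $n$.}
Call $i\geq0$ \emph{regular} if $i+K\le r$ and $s_i^{(K-1)}\le H$. By \eqref{E:small}, all but $o(r)$ indices are regular. For $y,t\in\Z$, say that $t$ is \emph{present} at $y$ if $t+p_i\in[y,y+h)$ for a regular $i$. This index $i=i(y,t)$ is unique. The \emph{class} of $t$ at $y$ is $b=b(y,t)=\lfloor(t+p_i-y)/H\rfloor$, which lies in $[0,M)$. For $0\le k<K$ we can then write
\[
t+p_{i+k}-y=kh+bH+x_k,\qquad x_k=x_0+s_i^{(k)}\in[0,2H).
\]
Let $w_{y,b}$ be the $a$-mass of the set of $t$ that are present at $y$ with class $b$. When $w_{y,b}>0$, let $V_{y,b,k}$ be the distribution of $x_k$ under $a$ conditioned on that set. For a function $G(y,b,b')$ put
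\[
\Av[G]=\frac1{rh}\sum_y\sum_{b,b'}w_{y,b}\,w_{y,b'}\,G(y,b,b').
\]
The sums $w_y=\sum_bw_{y,b}$ satisfy $w_y\le1$ and $\sum_yw_y\le rh$. Hence $\Av[1]\le1$.

Write $q=(b-b')H$. For a function $\phi$ on $\Z$ define
\[
I_\phi(y,b,b')=\frac1K\sum_{k,k'}\sum_{x,x'}V_{y,b,k}(x)V_{y,b',k'}(x')\,\phi\big((k-k')h+q+x-x'\big).
\]
Let $Y_{t,i}$ be the union of the integer intervals $(t+p_{i-k}-h,\,t+p_{i-k}]$ over those $0\le k<K$ for which $i-k$ is regular. Unwinding the definitions gives
\begin{equation}\label{E:unwind}
\Av[I_\phi]=\frac1r\sum_{t,t'}a(t)a(t')\sum_{i,j}\frac{\#(Y_{t,i}\cap Y_{t',j})}{Kh}\,\phi(t+p_i-t'-p_j).
\end{equation}
The fraction is at most $1$. If $i-K+1,\dots,i$ are all regular, then $Y_{t,i}$ consists of $Kh$ points of $(t+p_i-Kh-H,\,t+p_i]$. If the same holds for $j$, and $|t+p_i-t'-p_j|<h$, then both sets lie in an interval of $(K+2)h$ points. The fraction is then at least $1-2/K$. Only $o(r)$ other pairs $(i,j)$ satisfy $|t+p_i-t'-p_j|<h$, uniformly in $t,t'$. With $R=R_n$, Lemma~\ref{L:corr}(b) therefore gives
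\begin{equation}\label{E:total}
\Av[I_R]=E_{n+1}(a)+O(1/K)+o(1)=\rho+O(1/K)+o(1).
\end{equation}
Separating $i=j$ from $i\ne j$ in \eqref{E:unwind} also gives
\begin{equation}\label{E:short}
\Av[I_{\phi_\delta}]\le\beta_{n+1}(a)+\omega_n(\delta)\qquad(0<\delta\le1).
\end{equation}

\medskip\noindent\emph{Step 2: the new weights have energy at most $\rho$ on average.}
Let $B_{y,b}=\frac1K\sum_k\beta_n(V_{y,b,k})\le1$. With $\delta=h_{n-1}/h_n\to0$ we have $B_{y,b}\le I_{\phi_\delta}(y,b,b)$. By the Cauchy--Schwarz inequality, \eqref{E:short} and Lemma~\ref{L:aligned},
\[
\Av[B_{y,b}]=\frac1{rh}\sum_{y,b}w_yw_{y,b}B_{y,b}
\le\sqrt M\,\Big(\frac1{rh}\sum_{y,b}w_{y,b}^2B_{y,b}\Big)^{1/2}=o(1).
\]
Since $\zeta$ in \eqref{E:rho} is arbitrary,
\begin{equation}\label{E:new}
\Av\Big[\frac1K\sum_kE_n(V_{y,b,k})\Big]\le\rho+o(1).
\end{equation}

\medskip\noindent\emph{Step 3: aligned classes contribute little.}
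Let $\chi=1$ if $\operatorname{dist}(q,h\Z)\ge\epsilon h$, and $\chi=0$ otherwise. When $\chi=0$, every argument $z$ of $R$ occurring in $I_R$ is within $2\epsilon h$ of $h\Z$. For such $z$, Lemma~\ref{L:corr}(a) gives
\[
|R(z)|\le\phi_{2\epsilon}(z)+(2\epsilon+o(1))1_{(-h,h)}(z).
\]
By \eqref{E:unwind} and \eqref{E:short}, $\Av[(1-\chi)|I_R|]\le\omega(2\epsilon)+4\epsilon+o(1)$. Together with \eqref{E:total}, this yields
\begin{equation}\label{E:lower}
\Av[(1+\kappa\chi)I_R]\ge(1+\kappa)\rho-\kappa\big(\omega(2\epsilon)+4\epsilon\big)-O(1/K)-o(1).
\end{equation}

\medskip\noindent\emph{Step 4: staggered classes lose energy.}
Let $\ell=\lfloor h/\sqrt M\rfloor$ and $\Delta(z)=(1-|z|/\ell)_+$. Define $R^\circ$ as $R$ was defined, with $F_n$ replaced by its restriction to $[0,h-\ell)$. Then $|R-R^\circ|\le2\ell/h$. Put
\[
\Gamma_\theta(m)=\sum_zR^\circ(m+z)\Delta(z)e(-z\theta).
\]
For each $\theta$ this is a convolution of two positive definite functions, so it is positive definite. It vanishes for $|m|\ge h$. For all $m$ and all $|z|<2H$,
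\begin{equation}\label{E:fourier}
\int\Gamma_\theta(m)e(z\theta)\,d\theta=R^\circ(m+z)\Delta(z)=R(m+z)+O(M^{-1/2}).
\end{equation}
Let $S_q(\theta,\xi)$ be the function of Lemma~\ref{L:stag} for $\Gamma_\theta$. Let $d\sigma=\Gamma_\theta(0)\,d\theta\,d\xi$, a positive measure of mass at most one, and let
\[
v_{y,b}(\theta,\xi)=\frac1{\sqrt K}\sum_k\sum_xV_{y,b,k}(x)\,e(x\theta+k\xi).
\]
Apply \eqref{E:fourier} with $m=(k-k')h+q$ and $z=x-x'$. For each $k$, at most three values of $k'$ can make $R(m+z)$ or $R^\circ(m+z)$ nonzero. Therefore
\begin{align*}
I_R(y,b,b')&=\iint S_q\,v_{y,b}\,\overline{v_{y,b'}}\,d\theta\,d\xi+O(M^{-1/2}),\\
\int|v_{y,b}|^2\,d\sigma&=\frac1K\sum_kE_n(V_{y,b,k})+O(M^{-1/2}).
\end{align*}
If $\chi=1$, let $\Xi_q$ be the set of $(\theta,\xi)$ where $|S_q|>(1-\kappa)\Gamma_\theta(0)$. If $\chi=0$, let $\Xi_q=\emptyset$. By Lemma~\ref{L:stag},
\[
\sigma(\Xi_q)\le\epsilon,\qquad(1+\kappa\chi)|S_q|\le(1+\kappa1_{\Xi_q})\Gamma_\theta(0).
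\]
Also $\Xi_{-q}=\Xi_q$, because $S_{-q}=\overline{S_q}$. Use $2|v_{y,b}v_{y,b'}|\le|v_{y,b}|^2+|v_{y,b'}|^2$, the symmetry in $b$ and $b'$, and \eqref{E:new}. We obtain
\begin{equation}\label{E:upper}
\Av[(1+\kappa\chi)I_R]\le\rho+\kappa\,\Av\Big[\int_{\Xi_q}|v_{y,b}|^2\,d\sigma\Big]+O(M^{-1/2})+o(1).
\end{equation}

\medskip\noindent\emph{Step 5: the sets $\Xi_q$ carry little energy.}
Let $P_i=K^{-1/2}\sum_{k<K}e(s_i^{(k)}\theta+k\xi)$. The function $v_{y,b}$ is the mean of $e(x_0\theta)P_{i(y,t)}$ over the $t$ of class $b$. By convexity,
\[
\Av\Big[\int_{\Xi_q}|v_{y,b}|^2\,d\sigma\Big]\le\sum_q\int_{\Xi_q}\frac1r\sum_{i\text{ regular}}\pi_q(i)|P_i|^2\,d\sigma,
\]
where
\[
\pi_q(i)=\frac1h\sum_ta(t)\sum_{y:\,i(y,t)=i}w_{y,\,b(y,t)-q/H}.
\]
There are fewer than $2M$ values of $q$, and $\sum_q\pi_q(i)\le1$. Put $\bar\pi_q=\frac1r\sum_i\pi_q(i)$, so that $\sum_q\bar\pi_q\le1$.

Fix $q$ and expand $|P_i|^2$. The diagonal terms contribute at most $\epsilon\bar\pi_q$. An off-diagonal term with indices $k$ and $k+j$ contributes at most
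\begin{align*}
&\frac1K\Big(\int\Big|\frac1r\sum_i\pi_q(i)\,e\big(s_{i+k}^{(j)}\theta\big)\Big|^2d\sigma\Big)^{1/2}\\
&\quad\le\frac1K\Big(\frac1{r^2}\sum_{i,i'}\pi_q(i)\pi_q(i')\Big[\big|c\big(s_{i+k}^{(j)}-s_{i'+k}^{(j)}\big)\big|+O(M^{-1/2})+o(1)\Big]\Big)^{1/2}.
\end{align*}
Here we used \eqref{E:fourier} and Lemma~\ref{L:corr}(a), noting that the differences have modulus at most $H$. By \eqref{E:flat}, the last expression is $O(\bar\pi_qM^{-1/4}/K)+o(1)$. Summing over the fewer than $K^2$ terms and over $q$,
\begin{equation}\label{E:bad}
\Av\Big[\int_{\Xi_q}|v_{y,b}|^2\,d\sigma\Big]\le\epsilon+O(KM^{-1/4})+o(1).
\end{equation}

Finally, combine \eqref{E:lower}, \eqref{E:upper} and \eqref{E:bad}, and let $n\to\infty$:
\[
\kappa\rho\le\kappa\big(\omega(2\epsilon)+5\epsilon\big)+O(1/K)+O(KM^{-1/4}).
\]
Let $M\to\infty$ and then $K\to\infty$. This gives $\rho\le\omega(2\epsilon)+5\epsilon$, which tends to zero with $\epsilon$ by Lemma~\ref{L:aligned}. This contradicts $\rho>0$.
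\end{proof}
\end{paragr}

\begin{paragr}\textbf{Mixing Transformations.}
We can now prove the main results.

\begin{theorem}\label{T:main}
A rank one transformation is mixing if and only if its spacer sequence is locally ergodic. In that case the spacer sequence is also uniformly ergodic.
\end{theorem}

\begin{proof}
Assume local ergodicity and let $f$ be a test function. For $t\in\Z$ let $a_{n,t}$ be the restriction to $(-h_n,h_n)$ of
\[
\frac1{r_n}\sum_{i\ne j}\delta_{t+p_{n,i}-p_{n,j}} .
\]
Its mass is at most $2$, and $\beta_n(a_{n,t})\le2\omega_n(h_{n-1}/h_n)\to0$. By Proposition~\ref{P:energy}, $\sup_tE_n(a_{n,t})\to0$. Parts (b) and (c) of Lemma~\ref{L:corr} give, uniformly in $t$,
\[
|R_{n+1}(t)|\le|R_n(t)|+E_n(a_{n,t})^{1/2}=|R_n(t)|+o(1).
\]
Let $h_n\le t<h_{n+1}$. Then $R_n(t)=0$, so $R_{n+2}(t)=o(1)$. Since $t/h_{n+2}\le1/r_{n+1}$, part (a) gives $c(t)=o(1)$. Thus $T$ is mixing.

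The converse is the usual argument of Blum and Hanson \cite{BH60}; compare \cite{Ka84}, \cite{CS10}. Let $T$ be mixing, and let $\alpha_nr_n$ be the largest number of returns at stage $n$ with a common time $t_n$. For a fixed level $A$ and large $n$,
\begin{equation}\label{E:atoms}
\mu(T^{t_n}A\cap A)\ge\alpha_n\mu(A).
\end{equation}
Since $t_n\ge h_n$, we get $\limsup\alpha_n\le\mu(A)$. As $A$ is arbitrary, $\alpha_n\to0$. Let $a$ be any $\nu_{n,k}$, or any $\tau_{n,W}$ with $W$ shorter than $h_n$. Then $|a|\le1$ and $\max a\le\alpha_n$. For a test function $f$ and every $L$,
\[
\|a(U)f\|^2\le(2L+1)\alpha_n+\sup_{|z|>L}|c(z)| .
\]
This proves both local and uniform ergodicity.
\end{proof}

\begin{theorem}\label{T:coherent}
Let $T$ be a coherent rank one transformation, for instance one of bounded growth. Then $T$ is mixing if and only if its spacer sequence is uniformly ergodic.
\end{theorem}

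\begin{proof}
By Theorem~\ref{T:main}, we need only derive local ergodicity from uniform ergodicity. The transformation is weak mixing by Lemma~\ref{L:eig}. Let $W_n$ have length $o(h_n)$ and let $\eta>0$. By coherence, for large $n$ the weight $\tau_{n,W_n}$ is the sum of a weight of mass at most $\eta$ and of $L$ weights, each dominated by a translate of some $\nu_{n,k}$. Each of these $L$ sequences is ergodic, by uniform ergodicity and Lemma~\ref{L:dom}. Hence $\limsup\|\tau_{n,W_n}(U)f\|\le\eta\|f\|$ for $f\in L^2_0$.
\end{proof}
\end{paragr}

\section{Generalized Staircase Transformations}

\begin{paragr}\textbf{Construction of Generalized Staircases.}
Suppose $s_{n,0}<s_{n,1}<\dots<s_{n,r_n-1}$ for every $n$. Put $D_n=s_{n,r_n-1}-s_{n,0}$ and $d_n=D_n/r_n\ge1/2$, and let
\[
\psi(\gamma)=\limsup_n\frac1{r_n}\#\{i:s_{n,i+1}-s_{n,i}<\gamma d_n\}.
\]

\begin{definition}
Such a transformation is a \textbf{generalized staircase} when
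\begin{enumerate}
\item[(S1)] $\psi(\gamma)\to0$ as $\gamma\to0$, and
\item[(S2)] $\max\{r_m:h_m\le D_n\}=o(r_n)$.
\end{enumerate}
\end{definition}

By (S1), for each $\eta\in(0,1)$ there is $c_\eta>0$ with
\begin{equation}\label{E:spread}
s_{n,\lfloor\eta r_n\rfloor}-s_{n,0}\ge c_\eta D_n\quad\text{for large }n.
\end{equation}
Take $\eta=1/2$. Since the measure is finite, $D_n=o(h_n)$. Hence $r_n=o(h_n)$, and $h_{n+1}\le h_n^2$ for large $n$.

There are two convenient cases. If $D_n=O(r_n)$, which is positive lower density in the sense of \cite{CS04}, then (S1) is immediate and (S2) follows from $r_m=o(h_m)$. If $s_{n,i}$ does not depend on $n$, then (S1) implies (S2). Indeed $\max\{D_m:h_m\le D_n\}=o(D_n)$, so \eqref{E:spread} gives $r_m\le\eta r_n+1$ for all these $m$ when $n$ is large.
\end{paragr}

\begin{paragr}\textbf{Coherence of Generalized Staircases.}
Given $\gamma>0$, call $i<r_n-k$ \textbf{$k$-good} when $s_{n,i+k}-s_{n,i}\ge\gamma kd_n/2$. If $i$ is not $k$-good, then more than half of the $k$ increments involved are less than $\gamma d_n$. So, uniformly in $k$, at most $(2\psi(\gamma)+o(1))r_n$ of the indices $i<r_n-k$ are not $k$-good. Note also that
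\begin{equation}\label{E:incr}
s_{n,i+1}^{(k)}-s_{n,i}^{(k)}=s_{n,i+k}-s_{n,i}.
\end{equation}

\begin{proposition}\label{P:staircoh}
Every generalized staircase is coherent.
\end{proposition}

\begin{proof}
Let $W$ have length at most $\epsilon h$, where $\epsilon<1$, and let $k_1$ be the least lag of a return with time in $W$. Times of lag $k$ lie in $k(h+s_0)+[0,kD]$. So at most $2+k_1D/h$ lags occur in $W$. If $k_1D\le h$, there are at most three.

Otherwise there are at most $3k_1D/h$. By \eqref{E:incr}, each lag has at most $1+2\epsilon h/(\gamma k_1d)$ returns in $W$ whose first entry is $k_1$-good. The total number of returns in $W$ is then at most
\[
(2\psi(\gamma)+o(1))r+\frac{3k_1D}h+\frac{6\epsilon r}\gamma=\Big(2\psi(\gamma)+\frac{6\epsilon}\gamma+o(1)\Big)r .
\]
Choosing $\gamma$ and then $\epsilon$ small gives coherence with $L=3$.
\end{proof}
\end{paragr}

\begin{paragr}\textbf{Uniform Ergodicity on Generalized Staircases.}
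The method here is that of Adams \cite{Ad98}. The first lemma is known in essence from \cite{Ad98} and \cite{CS10}. The second is a version of his Block Lemma that needs no arithmetic progressions. In both, $f$ is a test function.

\begin{lemma}\label{L:heights}
Suppose $\{\nu_{n,k}\}$ is ergodic for $1\le k\le k_0$, and let $\epsilon_n\to0$. Then $c(t)\to0$ uniformly over $(1-\epsilon_n)h_n\le t\le(k_0+\epsilon_n)h_n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:corr}, $c(t)=\frac1{r}\sum_{i,j}R_n(t+p_i-p_j)+o(1)$. The terms with $j\le i$ or $j>i+k_0$ have arguments of modulus at least $(1-\epsilon_n)h$, so they contribute $o(1)$. Each lag $k\le k_0$ contributes at most $E_n(\nu_{n,k})^{1/2}$. By \eqref{E:small} and Lemma~\ref{L:corr}(a), $E_n(\nu_{n,k})=\|\nu_{n,k}(U)f\|^2+o(1)\to0$.
\end{proof}

\begin{lemma}\label{L:block}
Let $y\le S$ be positive integers. Let $Z\subset\Z$ lie in an interval of length $S$ and have at most $C$ points among any $y$ consecutive integers. Suppose the integers $t_1,\dots,t_K\in[0,S]$ satisfy $|c(t_u-t_v+x)|\le1/K$ whenever $u\ne v$ and $|x|<y$. Then
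\[
\Big\|\sum_{z\in Z}U^zf\Big\|\le\frac{5CS}{y\sqrt K}.
\]
\end{lemma}

\begin{proof}
Let $g_x$ be the sum of $U^zf$ over $z\in Z\cap[x,x+y)$. The sum in question equals $\frac1{yK}\sum_x\sum_ug_{x+t_u}$. The inner sum has squared norm at most $2KC^2$, and it is nonzero for at most $3S$ values of $x$.
\end{proof}
\end{paragr}

\begin{paragr}\textbf{Mixing on Generalized Staircases.}
For this class neither the growth hypothesis nor the uniformity in $k$ is needed.

\begin{theorem}\label{T:stair}
A generalized staircase is mixing if and only if $\{\nu_{n,k}\}$ is ergodic for each fixed $k$. If $\log D_n\sim\log r_n$, it is mixing if and only if its spacer sequence is ergodic.
\end{theorem}

\begin{proof}
Necessity is in Theorem~\ref{T:main}. For sufficiency, Proposition~\ref{P:staircoh} and Theorem~\ref{T:coherent} reduce us to showing $\|\nu_{n,k}(U)f\|\to0$ for test functions $f$ and arbitrary $k=k_n$. Passing to subsequences, we may assume that $k$ is constant or tends to infinity.

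Put $y=\lceil kd\rceil\le2kd$ and $S=ry\ge kD$. Let $Z$ be the set of $s_i^{(k)}$ with $i$ $k$-good. By \eqref{E:incr} these values are at least $\gamma y/4$ apart. Suppose that, for every fixed $K$ and all large $n$, there are integers $t_u$ as in Lemma~\ref{L:block}. Then
\[
\limsup_n\|\nu_{n,k}(U)f\|\le2\psi(\gamma)+\frac{5(1+4/\gamma)}{\sqrt K},
\]
and we finish by letting $K\to\infty$ and then $\gamma\to0$.

Assume ergodicity for each fixed lag, and let $k\to\infty$. Let $m$ be least with $h_m\ge y$, so that $m\to\infty$. Then $h_{m-1}<kd\le D$, and (S2) gives $h_m\le2r_{m-1}y=o(S)$. Take $t_u=2uh_m$. The numbers $|t_u-t_v+x|$ lie in $[h_m,2Kh_m]$, so Lemma~\ref{L:heights} applies. This proves the first claim.

For the second it remains to treat constant $k$, given ergodicity for lag one. Now $y=r^{o(1)}$. Let $m$ be least with $h_m\ge y+\log r$, and take $t_u=h_{m+u}$. For large $n$,
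\[
t_u\le(y+\log r)^{2^{K+1}}\le r\le S.
\]
Since $|t_u-t_v+x|\sim h_{m+\max(u,v)}$, Lemma~\ref{L:heights} applies with $k_0=1$.
\end{proof}

\begin{corollary}\label{C:examples}
Let $T$ be a rank one transformation of a probability space with $r_n\to\infty$.
\begin{enumerate}
\item[(a)] If the spacers are strictly increasing at each stage and $D_n=O(r_n)$, then $T$ is mixing if and only if it is totally ergodic.
\item[(b)] If $s_{n,0},s_{n,1},\dots$ are the successive primes $2,3,5,\dots$, then $T$ is mixing if and only if $T^2$ is ergodic.
\item[(c)] If $s_{n,i}=\lfloor i^\alpha\rfloor$, where $\alpha>1$ is not an integer, then $T$ is mixing.
\end{enumerate}
\end{corollary}

\begin{proof}
The conditions in (a) and (b) are clearly necessary.

(a) Let $\lambda$ be an eigenvalue. By Lemma~\ref{L:eig}, the mean over $i$ of $|\lambda^{s_{n,i+1}-s_{n,i}}-1|^2$ tends to zero. At least half of the increments are bounded by a constant, so $\lambda$ is a root of unity. Total ergodicity thus gives weak mixing. The weights $r_n^{-1}1_{[s_{n,0},\,s_{n,0}+D_n]}$ have bounded mass, are ergodic by the mean ergodic theorem, and dominate $\nu_{n,1}$. Apply Lemma~\ref{L:dom} and Theorem~\ref{T:stair}.

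(b) The prime number theorem gives $d_n\sim\log r_n$. The number of primes $p\le x$ with $p+b$ prime is $O(bx/(\varphi(b)\log^2x))$, uniformly in $b\ge1$ \cite[Corollary 3.14]{MV07}. Also $\sum_{b\le B}b/\varphi(b)=O(B)$. Hence $\psi(\gamma)=O(\gamma)$, and $T$ is a generalized staircase.

Suppose a primitive $q$th root of unity is an eigenvalue. The primes are equidistributed among the $\varphi(q)$ reduced classes modulo $q$, so Lemma~\ref{L:eig} forces $\varphi(q)=1$. If $T^2$ is ergodic, this leaves only $q=1$. The spectral measures of functions in $L^2_0$ then have no rational atoms. By Vinogradov's theorem \cite[Chapter 21]{IK04}, the averages of $e(p\theta)$ over primes $p\le x$ tend to zero for irrational $\theta$. So the spacer sequence is ergodic, and Theorem~\ref{T:stair} applies.

(c) The increments are positive and at least $\alpha i^{\alpha-1}-1$, while $d_n\sim r_n^{\alpha-1}$. So (S1) holds, and hence (S2). Fix $k$ and put $g(x)=\sum_{z=0}^{k-1}(x+z)^\alpha$. Its derivative of order $\lceil\alpha\rceil$ decreases to zero, and $x$ times that derivative tends to infinity. Hence $\beta g(i)$ is uniformly distributed modulo one for every real $\beta\ne0$ \cite[Chapter 1, Theorem 3.5]{KN74}.

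For $0<\theta<1$, write $e(\theta\lfloor g\rfloor)=e(\theta g)e(-\theta\{g\})$ and approximate the last factor in mean by trigonometric polynomials in $g$. This shows that the averages of $e(\theta\lfloor g(i)\rfloor)$ tend to zero. So the weights $r_n^{-1}\sum_{i<r_n}\delta_{\lfloor g(i)\rfloor}$ are ergodic. The case $k=1$ gives weak mixing by Lemma~\ref{L:eig}. In general $\nu_{n,k}$ is dominated by a sum of $k$ translates of these weights. Apply Lemma~\ref{L:dom} and Theorem~\ref{T:stair}.
\end{proof}
\end{paragr}

\section{``Random Spacers'' and the Necessity of Coherence}

\begin{paragr}\textbf{Shapes.}
Primed symbols refer to a second rank one transformation $T'$.

\begin{definition}
$T$ and $T'$ have the \textbf{same shape} when they have the same cut sequence and there are $\lambda_n>0$ with
\[
h_n'\sim\lambda_nh_n,\qquad\max_i|p'_{n,i}-\lambda_np_{n,i}|=o(h_n').
\]
\end{definition}

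Returns whose times fit in a window of length $\epsilon h_n$ for $T$ then fit in a window of length $(\epsilon+o(1))h'_n$ for $T'$, and conversely. So coherence depends only on the shape.
\end{paragr}

\begin{paragr}\textbf{Construction with ``Random Spacers''.}
Suppose $T$ is not coherent. We displace its subcolumns at random, as Ornstein \cite{Or72} does, but we tie certain pairs of subcolumns together.

There are $\eta>0$ and stages $n_2<n_3<\cdots$ with the following property. At stage $n=n_m$ some interval $W$ of length at most $2^{-m}h_n$ contains the times of more than $\eta r_n$ returns, even after its $m$ most frequent lags are discarded. There are at most $r_n$ returns in $W$ altogether, so each remaining lag occurs at most $r_n/m$ times.

Viewed as edges on the set of indices, the remaining returns form disjoint paths. Taking alternate edges gives a set $\mathcal M_n$ of at least $\eta r_n/2$ returns, no two of which share an index. Fix $t_n\in W$, and put $\epsilon_n=2^{-m}$ and $\gamma_n=1/m$. At all other stages put $\mathcal M_n=\emptyset$ and $\epsilon_n=\gamma_n=0$.

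Suppose $T'$ has been built up to $C_n'$. Put $H=n+1$ and define $\lambda=\lambda_n$ by
\[
(1-2\epsilon_n)\lambda h_n=h_n'+H+4 .
\]
If $(i,j)\in\mathcal M_n$, let $p^\circ_j=\lfloor\lambda p_i\rfloor+\lfloor\lambda t_n\rfloor$. For every index $j$ that is not the second entry of such a pair, let $p^\circ_j=\lfloor\lambda p_j\rfloor$. Then $p_0^\circ=0$ and $|p^\circ_j-\lambda p_j|\le\epsilon_n\lambda h_n+2$ for all $j$. Hence $p^\circ_{j+1}-p^\circ_j\ge h_n'+H$.

Let $x_0,\dots,x_{r-1}$ be uniform on $\{0,\dots,H-1\}$ and independent, except that $x_j=x_i$ for $(i,j)\in\mathcal M_n$. Set
\[
p'_i=p^\circ_i+x_i-x_0,\qquad h'_{n+1}=p'_{r-1}+h'_n .
\]
Consecutive positions differ by at least $h_n'$, so this defines nonnegative spacers. Also $h'_{n+1}\le\lambda(p_{r-1}+h_n)\le\lambda h_{n+1}$, which gives
\[
\frac{h'_{n+1}}{r_nh'_n}\le\frac{1+(n+5)/h_n'}{1-2\epsilon_n}\cdot\frac{h_{n+1}}{r_nh_n}.
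\]
Since $h'_n\ge2^n$ and $\sum\epsilon_n<\infty$, every choice of outcomes gives a transformation $T'$ of a finite measure space with the same shape as $T$. The returns in $\mathcal M_n$ all have the same time for $T'$. By \eqref{E:atoms}, applied to a level of measure less than $\eta/2$, $T'$ is not mixing.
\end{paragr}

\begin{paragr}\textbf{Uniform Ergodicity without Mixing.}
The tied pairs are spread over many lags, so no single lag detects them.

\begin{proposition}\label{P:random}
The outcomes can be chosen so that $T'$ has a uniformly ergodic spacer sequence.
\end{proposition}

\begin{proof}
In this proof $U$, $F_n$, $R_n$, $E_n$ and $\nu_{n,k}$ refer to $T'$. For $N\ge1$ let $f_N$ be the indicator of level $0$ of $C'_N$ minus that of level $1$. For $n\ge N$, its functions $F_n$ and $R_n$ are determined by the stages before $n$. Sums of $F_n$ over intervals telescope and have modulus at most one. Hence
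\begin{equation}\label{E:tele}
\Big|\frac1H\sum_{x=0}^{H-1}R_n(z-x)\Big|\le\frac1H\qquad(z\in\Z).
\end{equation}
By Lemma~\ref{L:corr}(b) and (d), whatever the later stages are,
\[
\|\nu_{n,k}(U)f_N\|^2\le2E_{n+1}(\nu_{n,k})\le2X_{N,k},
\]
where
\[
X_{N,k}=\frac1{r^3}\sum_{i,j<r-k}\ \sum_{u,v<r}R_n\big(p'_{i+k}-p'_i-p'_{j+k}+p'_j+p'_u-p'_v\big).
\]
Call $(i,j,u,v)$ \emph{active} if the argument has modulus less than $3h'_n/2$ when $p'$ is replaced by $p^\circ$. For large $n$ we have $3H\le h_n'/2$, so only active terms can be nonzero. Given $i$, $j$ and one of $u,v$, at most three values of the other are active. So there are at most $3r^3$ active terms, and any given index occurs in $O(r^2)$ of them. Changing one of the independent variables therefore changes $X_{N,k}$ by $O(1/r)$.

If the variable $x_i$ is not attached to any of the other five indices of a term, then by \eqref{E:tele} that term has expectation at most $1/H$. Among the remaining active terms, at most $3\gamma_nr^3$ have $(i,i+k)\in\mathcal M_n$. In the others, one of $j,j+k,u,v$ equals $i$ or its partner, and there are $O(r^2)$ of these. Thus
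\[
\mathbb EX_{N,k}\le3/H+3\gamma_n+O(1/r),
\]
which tends to zero uniformly in $N$ and $k$.

We use McDiarmid's inequality \cite{Mc89}: if $X$ is a function of independent variables, and changing the $l$th variable changes $X$ by at most $b_l$, then $\mathbb P(X\ge\mathbb EX+t)\le\exp(-2t^2/\sum b_l^2)$. It gives
\[
\mathbb P\big(X_{N,k}\ge\mathbb EX_{N,k}+r^{-1/4}\big)\le e^{-c_0\sqrt r}
\]
with an absolute $c_0>0$. For large $n$ we have $r^2e^{-c_0\sqrt r}<1$. So we can choose an outcome at stage $n$ that avoids these events for all $N\le\min(n,r)$ and all $k<r$.

With these choices, $\max_k\|\nu_{n,k}(U)f\|\to0$ for each $f=f_N$. The functions $f$ with this property form a closed $U$-invariant subspace. It contains all test functions, so it contains $L^2_0$.
\end{proof}

\begin{theorem}\label{T:optimal}
For a rank one transformation $T$ the following are equivalent:
\begin{enumerate}
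\item[(i)] $T$ is coherent;
\item[(ii)] every rank one transformation that has the same shape as $T$ and a uniformly ergodic spacer sequence is mixing.
\end{enumerate}
\end{theorem}

\begin{proof}
Coherence depends only on the shape, so Theorem~\ref{T:coherent} shows that (i) implies (ii). The construction above and Proposition~\ref{P:random} give the converse.
\end{proof}

\begin{corollary}\label{C:growth}
For every sequence $g_n\to\infty$ there is a rank one transformation that is not mixing, has a uniformly ergodic spacer sequence, and satisfies $\max_{i,k}|\widehat s_{n,i}^{(k)}|=o(g_nh_n)$.
\end{corollary}

\begin{proof}
Choose nondecreasing positive integers $M=M_n\to\infty$ with $M_n\le n+1$ and $M_n=o(g_n)$. Put $Q=(n+1)^2$ and $r=2MQ$. Let $s_{n,i}=h_n$ if $i\ge MQ$ and $Q$ divides $i+1$, and let $s_{n,i}=0$ otherwise. Then $h_{n+1}/(r_nh_n)=1+1/(2Q)$, so the resulting $T$ has finite measure.

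For $0\le l\le M-2$ and $0\le u<Q$, the return $(lQ+u+l,\ MQ+lQ+u)$ has time $MQh_n$ and lag $MQ-l$. After any $L$ lags are discarded, at least $(M-1-L)Q\sim r/2$ of these returns remain. So $T$ is not coherent.

Let $T'$ be given by Proposition~\ref{P:random}. Then $p'_i=i\lambda h+O(Mh')$ and $h'_{n+1}=r\lambda h+O(Mh')$. The centered partial sums of $T'$ are therefore
\[
p'_{i+k}-p'_i-k\lfloor h'_{n+1}/r\rfloor=O(Mh'+r)=O(Mh'),
\]
since $r\le2(n+1)^3$ and $h'\ge2^n$.
\end{proof}
\end{paragr}

\end{document}
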